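\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gen}{gen}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Infinitely Many Quadrics with the Same Motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Izhboldin, a quadratic form of odd dimension, or of dimension at most six, is determined up to similarity by the Chow motive of its quadric, while in dimension eight two non-isomorphic quadrics can have the same motive. We show that the ambiguity need not be finite. In every characteristic and every even dimension $n\geq 8$ there are infinitely many pairwise non-similar forms over a suitable field whose quadrics have isomorphic integral Chow motives. They can be taken anisotropic when $8$ divides $n$. For a family of eight-dimensional forms we find all forms with the same motive and parametrize them by a subgroup of a Brauer group. Their number can be any power of two and any infinite cardinal. Already over $\Q(x,y)$ there is no bound on the number of six-dimensional quadrics sharing a motive.
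\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a field and let $q$ be a non-degenerate quadratic form over $F$ of dimension at least $3$. The equation $q=0$ defines a smooth projective quadric $X_q$. Two such quadrics are isomorphic exactly when the forms are \emph{similar}, that is, isometric up to a non-zero scalar factor. We write $\mathcal{M}(X_q)$ for the Chow motive of $X_q$ with integer coefficients.

\begin{defn}
Two forms $q$ and $q'$ over $F$ are \emph{motivically equivalent} if $\mathcal{M}(X_q)\simeq\mathcal{M}(X_{q'})$.
\end{defn}

\begin{defn}
The \emph{motivic genus} $\gen(q)$ is the set of similarity classes of forms over $F$ that are motivically equivalent to $q$.
\end{defn}

Izhboldin \cite{izh1}, \cite{izh2} proved that $\gen(q)$ is a single class in many cases, and that it has more than one element in others. This raises the question whether the motive of a quadric determines it up to finitely many possibilities. For Severi--Brauer varieties the answer is yes: at most two of them share an integral motive (Criterion 7.1 in \cite{karpenko}).

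\begin{example}
Let $d$ be a product of $N\geq1$ distinct primes congruent to $7$ modulo $8$. Let $a$ run over the $2^{N-1}$ positive divisors of $d$ with an even number of prime factors. We will see in \S\ref{sec:arith} that the forms
\begin{equation}\label{eq:example}
\langle a,\ a,\ ax,\ ax,\ y,\ -dy,\ xy,\ dxy\rangle
\end{equation}
over $\Q(x,y)$ are anisotropic, motivically equivalent and pairwise non-similar. Over $\Q((x))((y))$ they make up an entire motivic genus.
\end{example}

In this paper we answer the finiteness question in every dimension. The main ingredient is Theorem \ref{thm:genus}, which identifies the motivic genus of certain eight-dimensional forms with a group of quaternion algebras attached to a biquadratic extension. Class field theory then allows us to make this group as large as we wish.

\subsection{Notations}
Fields have arbitrary characteristic unless we say otherwise. All quadratic forms have non-degenerate polar form; in characteristic $2$ they therefore have even dimension. We write $\varphi_L$ for the extension of $\varphi$ to a field $L$, $i_W(\varphi)$ for the Witt index, and $\mathbb{H}$ for the hyperbolic plane. If $\varphi$ is a form over $F$, then $F(\varphi)$ is the function field of $X_\varphi$. The form $c_1\rho\perp\dots\perp c_r\rho$ is denoted by $\langle c_1,\dots,c_r\rangle\otimes\rho$ and is called a \emph{multiple} of $\rho$. An \emph{$m$-fold Pfister form} is a form $\langle 1,c_1\rangle\otimes\dots\otimes\langle 1,c_{m-1}\rangle\otimes\nu$, where $\nu$ is the norm form of a quadratic \'etale algebra.

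For a separable quadratic extension $K/k$ and $a\in k^*$, we denote by $(K,a)\in\Br(k)$ the class of the corresponding quaternion algebra. The map $a\mapsto(K,a)$ is a homomorphism whose kernel is the group of norms from $K$ and whose image is $\Br(K/k)$.

Throughout, $M/k$ is a \emph{biquadratic} extension, that is, a Galois extension with group $(\Z/2)^2$. Its quadratic subextensions are $K_1,K_2,K_3$, with norm forms $N_1,N_2,N_3$. The three quadratic characters add up to zero, so
\begin{equation}\label{eq:sum}
(K_1,c)+(K_2,c)+(K_3,c)=0\qquad\text{for all } c\in k^*.
\end{equation}
We put
\[
B(M/k)=\Br(K_1/k)\cap\Br(K_2/k)\cap\Br(K_3/k).
\]
This group is killed by $2$.

\subsection{Statements of Main Results}

\begin{thm}\label{thm:main}
Let $p$ be zero or a prime, let $n\geq8$ be even and let $\kappa$ be an infinite cardinal. There is an $n$-dimensional form $q$ over a field of characteristic $p$ such that $|\gen(q)|\geq\kappa$. If $8$ divides $n$, then $q$ can be taken anisotropic.
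\end{thm}
\begin{proof} See \S\ref{sec:final}. \end{proof}

In dimension eight we have a more precise result.

\begin{thm}\label{thm:genus}
Let $F$ be $k(x,y)$ or $k((x))((y))$, and consider the anisotropic form
\[
q=N_1\perp xN_1\perp yN_2\perp xyN_3
\]
over $F$. For $H\in B(M/k)$ choose $a_1,a_2,a_3\in k^*$ with $H=(K_i,a_i)$ for each $i$, and put
\[
q_H=a_1N_1\perp xa_1N_1\perp ya_2N_2\perp xya_3N_3 .
\]
\begin{enumerate}
\item The rule $H\mapsto q_H$ defines an injection $B(M/k)\to\gen(q)$.
\item This map is a bijection if $F=k((x))((y))$ and $\operatorname{char}k\neq2$.
\end{enumerate}
\end{thm}
\begin{proof} See \S\ref{sec:family} for (1) and \S\ref{sec:exact} for (2). \end{proof}

\begin{cor}\label{cor:sizes}
Every power of $2$ and every infinite cardinal is the cardinality of the motivic genus of an anisotropic form of dimension $8$. Over the field $\Q(x,y)$, there is no finite bound on the size of the motivic genus of such forms.
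\end{cor}
\begin{proof} See \S\ref{sec:arith}. \end{proof}

We also obtain the list of dimensions in which finiteness holds.

\begin{cor}
Let $n\geq3$. The motivic genus of every $n$-dimensional form over every field of characteristic different from $2$ is finite if and only if $n$ is odd or $n\leq6$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Theorem \ref{thm:izh} below.
\end{proof}

\begin{remark}
When $8$ does not divide $n$, our examples are isotropic. The fields over which we obtain an infinite genus are not finitely generated. We do not decide whether the genus is finite for anisotropic forms of the remaining even dimensions, or for all forms over finitely generated fields.
\end{remark}

\subsection{Outline}
In \S\ref{sec:prelim} we review earlier work and the tools we need. In \S\ref{sec:family} we construct the forms $q_H$ in every dimension $2^m\geq8$ and separate them by an invariant in the Brauer group. In \S\ref{sec:exact} we show that in dimension $8$ they exhaust the genus. In \S\ref{sec:arith} we produce large groups $B(M/k)$. Finally, in \S\ref{sec:aniso} we pass to all dimensions divisible by $8$ and prove Theorem \ref{thm:main}.

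\section{Preliminaries}\label{sec:prelim}
Motivic equivalence of quadratic forms was characterized in terms of Witt indices by Vishik \cite{vishik}, and Karpenko \cite{karpenko} gave another proof. The work closest to ours is that of Izhboldin \cite{izh1}, \cite{izh2}, who constructed pairs of non-similar motivically equivalent forms in many even dimensions, starting with $8$. One source of motivically equivalent pairs is to cut a Pfister form into two halves. Such \emph{half-neighbours} go back to Knebusch \cite{knebusch}, and their failure to be similar was studied by Izhboldin and by Hoffmann \cite{half}. In the other direction, Hoffmann \cite{hoffmann} proved that motivic equivalence implies similarity over a class of fields on which forms are classified by their classical invariants.

Our forms $q_H$ are half-neighbours of a single form. What is new is that they are indexed by a group, which can be computed and can be infinite. The use of two variables over a global field, together with places whose decomposition group is not cyclic, is modelled on Platonov's examples of large reduced Whitehead groups \cite{platonov}.

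\subsection{Motives of Quadrics}

\begin{thm}[\cite{vishik}, \cite{karpenko}; Theorem 93.1 in \cite{ekm} in any characteristic]\label{thm:vishik}
Two forms $\varphi$ and $\varphi'$ over $F$ are motivically equivalent if and only if $\dim\varphi=\dim\varphi'$ and $i_W(\varphi_L)=i_W(\varphi'_L)$ for every field extension $L/F$.
\end{thm}

\begin{thm}[Izhboldin \cite{izh1}]\label{thm:izh}
In characteristic different from $2$, motivically equivalent forms of odd dimension, or of dimension at most $6$, are similar.
\end{thm}

We use the following standard properties of Pfister forms and function fields. The last one is the Cassels--Pfister subform theorem.

\begin{fact}[\S9 and \S22 in \cite{ekm}]\label{fact}
\leavevmode
\begin{enumerate}
\item An isotropic Pfister form is hyperbolic. If a Pfister form $\pi$ represents $c\neq0$, then $c\pi\simeq\pi$.
\item Let $\dim\psi\geq3$. Then $F$ is algebraically closed in $F(\psi)$. If $\psi$ is isotropic, then $F(\psi)/F$ is purely transcendental.
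\item If $\varphi\neq0$ and $\psi$ are anisotropic, $\dim\psi\geq3$ and $\varphi_{F(\psi)}$ is hyperbolic, then $\psi$ is similar to a subform of $\varphi$.
\end{enumerate}
\end{fact}

The next statement is well known.

\begin{cor}\label{cor:half}
If $\dim\varphi=\dim\varphi'$ and $\varphi\perp-\varphi'$ is a Pfister form, then $\varphi$ and $\varphi'$ are motivically equivalent.
\end{cor}
\begin{proof}
Over any extension $L$, the Pfister form is anisotropic or hyperbolic. In the first case $\varphi_L$ and $\varphi'_L$ are both anisotropic. In the second they are isometric. Now apply Theorem \ref{thm:vishik}.
\end{proof}

\subsection{Residue Forms}
We need two versions of Springer's theorem on valued fields. We include the proofs, which work in every characteristic.

\begin{lem}\label{lem:index}
Let $(E,v)$ be a valued field whose valuation ring contains a field $L$ mapping isomorphically onto the residue field. Let $e_1,\dots,e_l\in E^*$ have values that are pairwise distinct modulo $2v(E^*)$, and let $\rho_1,\dots,\rho_l$ be forms over $L$. Then, over $E$,
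\[
i_W(e_1\rho_1\perp\dots\perp e_l\rho_l)=i_W(\rho_1)+\dots+i_W(\rho_l).
\]
\end{lem}
\begin{proof}
After removing hyperbolic planes we may assume that every $\rho_j$ is anisotropic. For a vector $z$ with coordinates in $E$, let $v(z)$ be the smallest value of a coordinate. Reducing to the residue field shows that $v(\rho_j(z))=2v(z)$. The non-zero terms of a sum $\sum_j e_j\rho_j(z_j)$ thus have distinct values, and
\begin{equation}\label{eq:value}
v\Big(\sum_j e_j\rho_j(z_j)\Big)=\min_j\big(v(e_j)+2v(z_j)\big).
\end{equation}
So the form is anisotropic.
\end{proof}

Let $E=k((x_1))\cdots((x_r))$, with its usual valuation $v$ with values in $\Z^r$. For $\gamma\in\Z^r$ write $x^\gamma=x_1^{\gamma_1}\cdots x_r^{\gamma_r}$. We identify $S=\{0,1\}^r$ with $\Z^r/2\Z^r$.

\begin{lem}\label{lem:residue}
Let $\rho_s$ and $\rho'_s$, for $s\in S$, be anisotropic forms over $k$. Let $\varphi$ and $\varphi'$ be the orthogonal sums over $E$ of the forms $x^s\rho_s$ and $x^s\rho'_s$ respectively. Suppose that $\varphi'\simeq c\varphi$, where $c\in E^*$ has leading term $c_0x^w$. Then $\rho'_{s+w}\simeq c_0\rho_s$ for all $s$, the indices being read modulo $2$.
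\end{lem}
\begin{proof}
For $\gamma\in\Z^r$ consider the sets of vectors
\[
V_{\geq\gamma}=\{z: v(\varphi(z))\geq\gamma\},\qquad V_{>\gamma}=\{z: v(\varphi(z))>\gamma\}.
\]
By \eqref{eq:value} they are modules over the valuation ring, and the $k$-vector space $V_{\geq\gamma}/V_{>\gamma}$, equipped with the residue of $x^{-\gamma}\varphi$, is isometric to $\rho_\gamma$. This construction depends only on the isometry class of $\varphi$. In degree $s+w$ it gives $c_0\rho_s$ for the form $c\varphi$ and $\rho'_{s+w}$ for the form $\varphi'$.
\end{proof}

\section{Forms Attached to a Biquadratic Extension}\label{sec:family}
Fix $m\geq3$ and put $r=m-1$. In this section $F$ is $k(x_1,\dots,x_r)$ or $k((x_1))\cdots((x_r))$. Define $\iota:S\to\{1,2,3\}$ by $\iota(s)=2$ if $x^s=x_2$, by $\iota(s)=3$ if $x^s=x_1x_2$, and by $\iota(s)=1$ otherwise. To a triple $b=(b_1,b_2,b_3)$ of elements of $k^*$ we attach a form of dimension $2^m$ over $F$ and a Brauer class over $k$:
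\[
q(b)=\mathop{\perp}_{s\in S}x^s\,b_{\iota(s)}N_{\iota(s)},\qquad
\delta(b)=(K_1,b_1)+(K_2,b_2)+(K_3,b_3).
\]
The form $q(b)$ is anisotropic by Lemma \ref{lem:index}. Its isometry class does not change when $b_i$ is multiplied by a norm from $K_i$. Put $q=q(1,1,1)$.

\begin{lem}\label{lem:delta}
If $q(b)$ and $q(b')$ are similar, then $\delta(b)=\delta(b')$. The converse holds if $\operatorname{char}k\neq2$.
\end{lem}
\begin{proof}
Suppose that $q(b')\simeq c\,q(b)$. We may assume that $F$ is the Laurent series field. Let $c_0x^w$ be the leading term of $c$. By Lemma \ref{lem:residue}, $N_{\iota(s+w)}$ is similar to $N_{\iota(s)}$ for every $s$. The forms $N_i$ are pairwise non-similar, since $N_i$ is isotropic over $K_j$ only for $i=j$. As $\iota$ takes the value $2$ exactly once, $w$ is zero modulo $2$. Hence $b'_iN_i\simeq c_0b_iN_i$, and so
\[
(K_i,b'_i)=(K_i,c_0)+(K_i,b_i)\qquad(i=1,2,3).
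\]
Adding these equalities and using \eqref{eq:sum}, we get $\delta(b')=\delta(b)$.

Conversely, suppose that $\delta(b)=\delta(b')$ and put $c_i=b'_i/b_i$. By \eqref{eq:sum} we have $(K_1,c_1c_3)=(K_2,c_2c_3)$. The common slot theorem (Chapter III, Theorem 4.13 in \cite{lam}) gives $e\in k^*$ such that
\[
(K_1,c_1c_3)=(K_1,e)=(K_2,e)=(K_2,c_2c_3).
\]
Then $(K_3,e)=0$ by \eqref{eq:sum}. The element $c=ec_3$ therefore satisfies $(K_i,c)=(K_i,c_i)$ for all $i$, and $q(b')\simeq c\,q(b)$.
\end{proof}

For $H\in B(M/k)$, choose a triple $a$ with $(K_i,a_i)=H$ for each $i$ and put $q_H=q(a)$. Each $a_i$ is unique up to a norm from $K_i$, so $q_H$ is well defined up to isometry. Note that
\begin{equation}\label{eq:three}
\delta(a)=3H=H.
\end{equation}

\begin{prop}\label{prop:family}
The forms $q_H$, for $H\in B(M/k)$, are anisotropic of dimension $2^m$, pairwise non-similar, and motivically equivalent to $q$.
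\end{prop}
\begin{proof}
They are pairwise non-similar by Lemma \ref{lem:delta} and \eqref{eq:three}. Let $n_H$ be the norm form of the quaternion algebra with class $H$. It is a $2$-fold Pfister form, and $n_H\simeq N_i\perp-a_iN_i$ for each of the three values of $i$. Therefore
\[
q\perp-q_H\ \simeq\ \mathop{\perp}_{s\in S}x^s\,n_H\ \simeq\ \langle1,x_1\rangle\otimes\dots\otimes\langle1,x_r\rangle\otimes n_H
\]
is a Pfister form. We conclude by Corollary \ref{cor:half}.
\end{proof}

The case $m=3$, with $(x_1,x_2)=(x,y)$, is part (1) of Theorem \ref{thm:genus}.

\section{Computation of the Motivic Genus}\label{sec:exact}
In this section $\operatorname{char}k\neq2$, $m=3$ and $F=k((x))((y))$. We write $S=\{1,x,y,xy\}$ multiplicatively, with products taken modulo squares. Thus $q$ is the orthogonal sum of the forms $s\rho_s$, where
\[
\rho_1=\rho_x=N_1,\qquad \rho_y=N_2,\qquad \rho_{xy}=N_3 .
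\]
Let $q'$ be motivically equivalent to $q$. Diagonalizing $q'$, we can write it as an orthogonal sum of forms $s\rho'_s$, where the $\rho'_s$ are forms over $k$, possibly zero.

\begin{lem}\label{lem:tests}
For every field extension $L/k$ we have
\begin{equation}\label{eq:test1}
\sum_{s\in S}i_W\big((\rho_s)_L\big)=\sum_{s\in S}i_W\big((\rho'_s)_L\big).
\end{equation}
If moreover $w\in S\setminus\{1\}$ and $c\in L^*$, then
\begin{equation}\label{eq:test2}
\sum_{\{s,sw\}}i_W\big((\rho_s)_L\perp c(\rho_{sw})_L\big)=\sum_{\{s,sw\}}i_W\big((\rho'_s)_L\perp c(\rho'_{sw})_L\big),
\end{equation}
where the sums run over the two cosets of $\{1,w\}$ in $S$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:index}, the two sides of \eqref{eq:test1} are the Witt indices of $q$ and $q'$ over $E=L((x))((y))$. The extension $E(\sqrt{cw})/E$ is totally ramified. In it $sw$ equals $cs$ up to a square, and elements of $S$ in different cosets of $\{1,w\}$ have values that are distinct modulo twice the value group. By the same lemma, the two sides of \eqref{eq:test2} are the Witt indices of $q$ and $q'$ over $E(\sqrt{cw})$. Both equalities now follow from Theorem \ref{thm:vishik}.
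\end{proof}

Observe that over $K_i$ the form $N_i$ is hyperbolic, while the other two norm forms both become the anisotropic norm form of $M/K_i$.

\begin{lem}\label{lem:shape}
The form $q'$ is similar to $q(b)$ for some triple $b$.
\end{lem}
\begin{proof}
By \eqref{eq:test1} with $L=k$, every $\rho'_s$ is anisotropic. If some $\rho'_s$ had dimension at least $3$, then it would be isotropic over $L=k(\rho'_s)$, whereas all the $N_i$ stay anisotropic over this field by Fact \ref{fact}(2). This contradicts \eqref{eq:test1}. Since $\dim q'=8$, all four forms $\rho'_s$ are binary. Taking $L=K_1,K_2,K_3$ in \eqref{eq:test1}, we see that two of them are similar to $N_1$, one to $N_2$ and one to $N_3$.

After multiplying $q'$ by an element of $S$ we may assume that $\rho'_y\simeq b_2N_2$. Let $w\neq1$ be such that $\rho'_{yw}\simeq b_3N_3$. Apply \eqref{eq:test2} with $L=K_1$, this $w$, and $c=-b_2/b_3$. The right side is $4$. If $w\neq x$, each coset contains exactly one of $y$ and $xy$, and the left side is $2$. So $w=x$, and
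\[
q'\simeq b_0N_1\perp xb_1N_1\perp yb_2N_2\perp xyb_3N_3
\]
with $b_0,\dots,b_3\in k^*$.

Now apply \eqref{eq:test2} with $L=k$, $w=x$ and $c=-1$. The left side is at least $2$. The form $b_2N_2\perp-b_3N_3$ has non-trivial discriminant, so its Witt index is at most $1$. Hence $b_0N_1\perp-b_1N_1$ is isotropic. This means that $b_0/b_1$ is a norm from $K_1$, so we may take $b_0=b_1$.
\end{proof}

\begin{lem}\label{lem:inB}
If $q(b)$ is motivically equivalent to $q$, then $\delta(b)\in B(M/k)$.
\end{lem}
\begin{proof}
Put $(s_1,s_2,s_3)=(x,y,xy)$ and let $\{i,j,l\}=\{1,2,3\}$. Apply \eqref{eq:test2} to $q'=q(b)$ with $L=K_i$, $w=s_i$ and $c=-1$. The two cosets are $\{1,s_i\}$ and $\{s_j,s_l\}$. The first contributes $1+i_W((N_1)_{K_i})$ to each side. The second contributes $2$ to the left side. So $b_jN_j\perp-b_lN_l$ is hyperbolic over $K_i$, which says that $b_j/b_l$ is a norm from $M$ to $K_i$. The image of $\delta(b)$ in $\Br(K_i)$ is $(M,b_jb_l)$, and it is therefore zero. This holds for each $i$.
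\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:genus}(2):}
By Lemma \ref{lem:shape}, any element of $\gen(q)$ is represented by a form $q(b)$. By Lemma \ref{lem:inB}, the class $H=\delta(b)$ lies in $B(M/k)$. By \eqref{eq:three} and Lemma \ref{lem:delta}, the form $q(b)$ is similar to $q_H$. \qed

\section{Global Fields and Their Extensions}\label{sec:arith}
We now compute $B(M/k)$ for global fields. Recall that a Brauer class over a global field is determined by its local invariants, and that any family of local classes, almost all zero, whose invariants sum to zero comes from a global class.

\begin{lem}\label{lem:global}
Let $k$ be a global field, and let $\Sigma$ be the set of places $v$ such that $M\otimes_kk_v$ is a field. Then $\Sigma$ is finite, and $B(M/k)$ consists of the classes of the quaternion algebras whose ramification is contained in $\Sigma$. In particular, if $\Sigma$ is not empty, then $|B(M/k)|=2^{|\Sigma|-1}$.
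\end{lem}
\begin{proof}
The places of $\Sigma$ have non-cyclic decomposition group, so they are non-archimedean and ramified in $M$. If $v\notin\Sigma$, then $v$ splits in some $K_i$, so every class in $B(M/k)$ is trivial at $v$. If $v\in\Sigma$, then each $K_i\otimes k_v$ is a quadratic field extension of $k_v$, and so it splits every quaternion algebra over $k_v$. Hence a quaternion algebra that is unramified outside $\Sigma$ is split by each $K_i$. Such algebras correspond to the subsets of $\Sigma$ of even cardinality.
\end{proof}

\begin{prop}\label{prop:infinite}
Let $p$ be zero or a prime and let $\kappa$ be an infinite cardinal. There is a biquadratic extension $M/k$ in characteristic $p$ with $|B(M/k)|=\kappa$. If $\kappa$ is countable, $k$ can be taken algebraic over $\Q$ or $\mathbb{F}_p(t)$.
\end{prop}
\begin{proof}
Let $k_0$ be $\Q$ or $\mathbb{F}_p(t)$, and let $\widehat{k}$ be its completion at a non-archimedean place $v$. The field $\widehat{k}$ has a biquadratic extension, namely the compositum of the unramified quadratic extension and a ramified separable one. By approximation there is a biquadratic extension $M_0/k_0$ such that $M_0\otimes\widehat{k}$ is a field.

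By weak approximation there is a tower $k_0\subset k_1\subset k_2\subset\cdots$ of separable quadratic extensions in which $v$ splits completely. Let $k$ be the union of the tower. The field $k_j$ has $2^j$ places above $v$. They correspond to the $k_0$-embeddings $k_j\to\widehat{k}$, and each of these embeddings extends to $k$. In particular $M_j=M_0\otimes k_j$ and $M=M_0\otimes k$ are fields.

For a set $T$ consisting of an even number of places of $k_j$ above $v$, let $H_T$ be the class of the quaternion algebra over $k_j$ ramified exactly at $T$. By Lemma \ref{lem:global} it lies in $B(M_j/k_j)$, so its image in $\Br(k)$ lies in $B(M/k)$. We can recover $T$ from this image by extending scalars along the embeddings $k\to\widehat{k}$. Thus $|B(M/k)|\geq2^{2^j-1}$ for all $j$. As $k$ is countable, $B(M/k)$ is countably infinite.

For general $\kappa$, fix quadratic polynomials defining the $K_i$. Add to the elementary diagram of $k$ constants $a_{\lambda,i}$, for $\lambda<\kappa$ and $i=1,2,3$. Add axioms saying that these constants are non-zero, that the three quaternion algebras $(K_i,a_{\lambda,i})$ are isomorphic for each $\lambda$, and that the algebras for distinct $\lambda$ are not isomorphic. These are first-order conditions, and any finite number of them can be satisfied in $k$. By the compactness and L\"owenheim--Skolem theorems they have a model $k'$ of cardinality $\kappa$. It is an elementary extension of $k$, so $M'=M\otimes_kk'$ is a field. We have $\kappa\leq|B(M'/k')|\leq|k'|=\kappa$.
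\end{proof}

\noindent\emph{Proof of Corollary \ref{cor:sizes}:}
For infinite cardinals, combine Proposition \ref{prop:infinite} for $p=0$ with Theorem \ref{thm:genus}(2).

For the other assertions we verify the example in the introduction. Let $k=\Q$ and
\[
K_1=\Q(\sqrt{-1}),\qquad K_2=\Q(\sqrt d),\qquad K_3=\Q(\sqrt{-d}).
\]
A prime dividing $d$ is inert in $K_1$ and ramified in $K_2$, so it belongs to $\Sigma$. The only other prime that ramifies in $M$ is $2$, and it splits in $K_2$ or in $K_3$ because $d\equiv\pm1\pmod 8$. Hence $\Sigma$ is the set of primes dividing $d$, and $|B(M/\Q)|=2^{N-1}$.

If $a$ is a positive divisor of $d$ with an even number of prime factors, then $(K_1,a)$ is ramified exactly at the primes dividing $a$. These classes are thus all the elements of $B(M/\Q)$. The form \eqref{eq:example} is $q(a,1,1)$, which by Lemma \ref{lem:delta} and \eqref{eq:three} is similar to $q_H$ for $H=(K_1,a)$. Theorem \ref{thm:genus} now gives $|\gen(q)|\geq2^{N-1}$ over $\Q(x,y)$, and $|\gen(q)|=2^{N-1}$ over $\Q((x))((y))$. \qed

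\begin{remark}
Here is an explicit infinite genus. Let $k$ be generated over $\Q$ by the square roots of all primes congruent to $1$ modulo $7$. The prime $7$ splits completely in $k$, so the proof of Proposition \ref{prop:infinite} applies with $v=7$ and $M_0=\Q(\sqrt{-1},\sqrt7)$. Hence the form $\langle1,1,x,x,y,-7y,xy,7xy\rangle$ has infinite motivic genus over $k(x,y)$.
\end{remark}

\section{Higher Dimensions}\label{sec:aniso}
To get anisotropic examples whose dimension is not a power of $2$, we place all the forms $q_H$ inside one Pfister form and then add a multiple of that Pfister form to them. We begin with a result of Wadsworth and Shapiro \cite{ws}, whose proof we recall in a form valid in every characteristic.

\begin{lem}\label{lem:multiple}
Let $\pi$ be an anisotropic Pfister form and let $\theta$ be a multiple of $\pi$.
\begin{enumerate}
\item If $\theta$ represents $c\neq0$, then $\theta\simeq c\pi\perp\theta'$ for a multiple $\theta'$ of $\pi$.
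\item The anisotropic part of $\theta$ is a multiple of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\theta=c_1\pi\perp\theta_1$ and argue by induction on the number of summands. For (1), write $c=c'+c''$, where $c'$ is a value of $c_1\pi$ and $c''$ is a value of $\theta_1$. If $c''=0$ use Fact \ref{fact}(1), and if $c'=0$ use induction. Otherwise these two arguments together split off $\langle c',c''\rangle\otimes\pi$, with a multiple of $\pi$ as complement. We conclude by the isometry of bilinear forms $\langle c',c''\rangle\simeq\langle c,cc'c''\rangle$.

For (2), suppose that $\theta$ is isotropic. After reordering, an isotropic vector has a non-zero component in $c_1\pi$. Let $c\neq0$ be the value of that component. Then $\theta_1$ represents $-c$, so by (1) we have $\theta\simeq c\pi\perp-c\pi\perp\theta'$ for a multiple $\theta'$ of $\pi$. Apply induction to $\theta'$.
\end{proof}

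\begin{lem}\label{lem:add}
Let $\eta$ and $\eta'$ be motivically equivalent subforms of a Pfister form $\pi$, and let $\theta$ be a multiple of $\pi$. Then $\eta\perp\theta$ and $\eta'\perp\theta$ are motivically equivalent.
\end{lem}
\begin{proof}
We compare Witt indices over an extension $L$. If $\pi_L$ is hyperbolic, so is $\theta_L$, and the indices agree by hypothesis. So let $\pi_L$ be anisotropic. By Lemma \ref{lem:multiple}(2), the anisotropic part $\theta_0$ of $\theta_L$ is a multiple of $\pi_L$. It is enough to show that $i_W(\eta_L\perp\theta_0)$ depends on the subform $\eta$ only through its dimension.

If $\pi_L\perp\theta_0$ is anisotropic, this index is $0$. Otherwise $\pi_L$ represents some $c\neq0$ such that $\theta_0$ represents $-c$. By Lemma \ref{lem:multiple}(1) and Fact \ref{fact}(1), the form $\theta_0$ then contains $-c\pi_L\simeq-\pi_L$, and so it contains $-\eta_L$. The complement of $-\eta_L$ in $\theta_0$ is anisotropic, so the index is $\dim\eta$.
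\end{proof}

Let $F$ be an infinite field. Recall that $F$ is \emph{existentially closed} in an extension $L$ if every finitely generated $F$-subalgebra of $L$ has an $F$-homomorphism to $F$. In this case anisotropic forms over $F$ stay anisotropic over $L$, and non-similar forms stay non-similar. The property passes from $L$ to its purely transcendental extensions, by specializing the variables, and it passes to unions of chains of fields.

The next lemma adapts Hoffmann's construction in \cite{isotropy} from one form to a family of forms.

\begin{lem}\label{lem:embed}
Let $F$ be an infinite field over which there is an anisotropic $m$-fold Pfister form, $m\geq2$. Let $(\eta_\lambda)$ be any family of anisotropic forms of dimension $2^m$ over $F$. Then there are an extension $E/F$ and an anisotropic $(m+1)$-fold Pfister form $\pi$ over $E$ such that every $(\eta_\lambda)_E$ is a subform of $\pi$ and $F$ is existentially closed in $E(\pi)$.
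\end{lem}
\begin{proof}
Let $\rho$ be an anisotropic $m$-fold Pfister form over $F$, let $u$ be a variable, and put $\pi=\rho\perp-u\rho$. Call an extension $E$ of $F(u)$ \emph{admissible} if $\pi_E$ is anisotropic and $F$ is existentially closed in $E(\pi)$. The field $F(u)$ is admissible. Indeed, $\pi$ is anisotropic by Lemma \ref{lem:index}, and $F(u)(\pi)$ is purely transcendental over $F$ because the equation $\pi=0$ can be solved for $u$. The union of a chain of admissible fields is admissible. By transfinite induction, it therefore suffices to treat one form $\eta=\eta_\lambda$: we show that every admissible field $E$ has an admissible extension over which $\eta$ is a subform of $\pi$.

Let $\psi$ be the anisotropic part of $\pi_E\perp-\eta_E$. The anisotropic form $\pi_E$ is Witt equivalent to $\psi\perp\eta_E$. So $\dim\psi\geq2^m$, and in case of equality $\pi_E\simeq\psi\perp\eta_E$ and we are done. Suppose that $\dim\psi>2^m$. We claim that $E(\psi)$ is admissible.

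Over $E(\pi)$ the form $\psi$ is Witt equivalent to $-\eta$, which has smaller dimension. So $\psi$ is isotropic there, and $E(\psi)(\pi)=E(\pi)(\psi)$ is purely transcendental over $E(\pi)$. Thus $F$ is existentially closed in it. Suppose that $\pi$ were isotropic over $E(\psi)$. By Fact \ref{fact} we would have $c\pi_E\simeq\psi\perp\psi'$ for some $c\in E^*$, with $\dim\psi'<2^m$. Over $E(\pi)$, the form $\eta$ would be Witt equivalent to $\psi'$, and hence isotropic. This is impossible, as $F$ is existentially closed in $E(\pi)$. The claim follows.

Replacing $E$ by $E(\psi)$ lowers $\dim\psi$. After finitely many steps we reach $\dim\psi=2^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}
By Proposition \ref{prop:infinite}, choose $M/k$ in characteristic $p$ with $|B(M/k)|=\kappa$. Take first $m=3$ in Proposition \ref{prop:family}, and add $(n-8)/2$ hyperbolic planes to each $q_H$. The resulting $n$-dimensional forms over $k(x,y)$ are motivically equivalent by Theorem \ref{thm:vishik}, and they are pairwise non-similar by Witt cancellation. This proves the first assertion.

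Now let $8$ divide $n$, and write $n=2^m(2l+1)$ with $m\geq3$ and $l\geq0$. Let $F=k(x_1,\dots,x_{m-1})$, and consider the $2^m$-dimensional forms $q_H$ of Proposition \ref{prop:family}. The $m$-fold Pfister form $\langle1,x_1\rangle\otimes\dots\otimes\langle1,x_{m-1}\rangle\otimes N_1$ is anisotropic by Lemma \ref{lem:index}. So Lemma \ref{lem:embed} applies to the family $(q_H)$ and gives $E$ and $\pi$. Over the rational function field $E(z_1,\dots,z_l)$ put
\[
\varphi_H=q_H\perp\big(\langle z_1,\dots,z_l\rangle\otimes\pi\big).
\]
This form has dimension $2^m+2^{m+1}l=n$. It is a subform of $\langle1,z_1,\dots,z_l\rangle\otimes\pi$, so it is anisotropic by Lemma \ref{lem:index}. The forms $\varphi_H$ are motivically equivalent by Lemma \ref{lem:add}.

Suppose that $\varphi_H$ and $\varphi_{H'}$ are similar. Over $L=E(\pi)(z_1,\dots,z_l)$ the form $\pi$ is hyperbolic, so $q_H$ and $q_{H'}$ become similar over $L$ by Witt cancellation. Since $F$ is existentially closed in $L$, they are similar over $F$. By Proposition \ref{prop:family} we get $H=H'$. Hence $|\gen(\varphi_0)|\geq\kappa$. \qed

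\begin{thebibliography}{99}

\bibitem{ekm}
R.~Elman, N.~Karpenko and A.~Merkurjev.
\newblock {\em The algebraic and geometric theory of quadratic forms}.
\newblock Amer. Math. Soc. Colloq. Publ. 56, Providence, RI, 2008.

\bibitem{isotropy}
D.~W. Hoffmann.
\newblock Isotropy of quadratic forms over the function field of a quadric.
\newblock {\em Math. Z.}, 220:461--476, 1995.

\bibitem{half}
D.~W. Hoffmann.
\newblock Similarity of quadratic forms and half-neighbors.
\newblock {\em J. Algebra}, 204:255--280, 1998.

\bibitem{hoffmann}
D.~W. Hoffmann.
\newblock Motivic equivalence and similarity of quadratic forms.
\newblock {\em Doc. Math.}, Extra Volume Merkurjev, 265--275, 2015.

\bibitem{izh1}
O.~T. Izhboldin.
\newblock Motivic equivalence of quadratic forms.
\newblock {\em Doc. Math.}, 3:341--351, 1998.

\bibitem{izh2}
O.~T. Izhboldin.
\newblock Motivic equivalence of quadratic forms. II.
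\newblock {\em Manuscripta Math.}, 102:41--52, 2000.

\bibitem{karpenko}
N.~A. Karpenko.
\newblock Criteria of motivic equivalence for quadratic forms and central simple algebras.
\newblock {\em Math. Ann.}, 317:585--611, 2000.

\bibitem{knebusch}
M.~Knebusch.
\newblock Generic splitting of quadratic forms. II.
\newblock {\em Proc. London Math. Soc. (3)}, 34:1--31, 1977.

\bibitem{lam}
T.~Y. Lam.
\newblock {\em Introduction to quadratic forms over fields}.
\newblock Grad. Stud. Math. 67, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{platonov}
V.~P. Platonov.
\newblock The Tannaka--Artin problem and reduced $K$-theory.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 40:227--261, 1976.

\bibitem{vishik}
A.~Vishik.
\newblock Integral motives of quadrics.
\newblock Preprint MPI-1998-13, Max-Planck-Institut f\"ur Mathematik, Bonn, 1998.

\bibitem{ws}
A.~R. Wadsworth and D.~B. Shapiro.
\newblock On multiples of round and Pfister forms.
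\newblock {\em Math. Z.}, 157:53--62, 1977.

\end{thebibliography}

\end{document}
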